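# Real motivic and $C_2$-equivariant Mahowald invariants from Adams' vanishing line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quigley computed the $\mathbb R$-motivic and $C_2$-equivariant Mahowald invariants of $\eta^k$ for all $k\ge1$, and of $(2+\rho\eta)^k$ for $k\equiv2,3\pmod 4$. We give a short proof of all four theorems, including the construction of the periodic families. A single filtration of the cobar complex reduces the necessary estimates to Adams' classical vanishing line. No motivic stable stem of positive coweight and no $\mathbb C$-motivic Mahowald invariant is used as input.

## 1. Introduction

All spectra are 2-complete. Motivic spectra are over $\mathbb R$ unless stated otherwise, and $S$ is the sphere. Ext groups are indexed by stem, Adams filtration and, motivically, weight. We write $F^f$ for the subgroup of Adams filtration at least $f$, and put $h=2+\rho\eta$.

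### The invariants

Let $X_N=\Sigma^{1,0}\mathrm{Th}(-N\gamma\to B\mu_2)$, where $\gamma$ is the tautological line bundle. There are cofibre sequences
$$A_N\vee B_N\xrightarrow{\ j_N\ }X_N\longrightarrow X_{N-1},\qquad A_N=S^{1-2N,-N},\quad B_N=S^{2-2N,1-N}.$$
The fibre is $\Sigma^{1-2N,-N}(\mathbb G_m/\mu_2)_+$, split so that $A_N$ comes from the base point.

The motivic Lin map of [GR] gives compatible classes $e_N\in\pi_{0,0}X_N$. We use only that it is the inclusion of the $(0,0)$-cell, meaning that $e_1=j_1(x_0,y_0)$ with $y_0$ a unit.

Given $\alpha\in\pi_{**}S$, take the least $N$ with $\alpha e_N\ne0$ and consider the solutions of $\alpha e_N=j_N(x,y)$.

* If every solution has $y\neq0$, then $M^{\mathbb R}(\alpha)$ is the set of these $y$.
* Otherwise $M^{\mathbb R}(\alpha)$ is the set of $x$ for which $(x,0)$ is a solution.

This is the strictest reading of the convention in [Q2, §3.1]. The invariant $M^{C_2}$ is defined in the same way from the $C_2$-equivariant Betti realization of the tower.

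### Known results

For $k\ge1$, define an integer $n(k)$ and Adams' class $a_k\in\mathrm{Ext}_{cl}^{n(k),k}$ by the following table. The last row is used later, also for $k=0$.

| $k$ | $4i$ | $4i+1$ | $4i+2$ | $4i+3$ |
|---|---|---|---|---|
| $n(k)$ | $8i-1$ | $8i+1$ | $8i+2$ | $8i+3$ |
| $a_k$ | $P^{i-1}h_0^3h_3$ | $P^ih_1$ | $P^ih_1^2$ | $P^ih_1^3$ |
| $\phi(k)$ | $8i$ | $8i+1$ | $8i+2$ | $8i+4$ |

The class $a_k$ detects Adams' $v_1$-periodic element $\alpha_k\in\pi_{n(k)}$. Mahowald and Ravenel [MR] proved that $\alpha_k$ lies in the classical Mahowald invariant of $2^k$; see [GI] for another proof.

Over $\mathbb C$, Andrews [An] constructed $w_1$-periodic elements in $\pi_{2n(k)+k,\,n(k)+k}$. In the order of the table they are $w_1^{4(i-1)}\eta^2\eta_4$, $w_1^{4i}\nu$, $w_1^{4i}\nu^2$ and $w_1^{4i}\nu^3$. They are killed by $\eta$ and detected by the *double* $\hat a_k$ of $a_k$, whose name is obtained by replacing each $h_r$ by $h_{r+1}$ (see also [IKLRZ]). Over either field, $\hat a_k$ is the only nonzero Ext class of its tridegree, by Lemma 4(a) below.

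Quigley computed the $\mathbb C$-motivic Mahowald invariants of $2^k$ and $\eta^k$ in [Q1]. He proved the real and equivariant results in [Q2, Theorems A–D], and extended the result on $h^k$ to other fields in [Q3].

The proof in [Q2] is the only one I know. It uses [Q1], May spectral sequences, iterated matric Massey products, and charts of the $\mathbb R$-motivic stems. Its induction steps require Atiyah–Hirzebruch calculations for complexes with 64 and 400 cells.

### What is proved here

Write $U$ for complex realization and $\Phi$ for real realization. These are the underlying spectrum and the geometric fixed points of the equivariant realization.

**Theorem 1.** *Let $k=4i+2$ with $i\geq 0$. The groups $F^k\pi_{8i+2,4i+1}S$ and $F^{k+1}\pi_{8i+3,4i+2}S$ have order two, and base change maps them isomorphically onto their $\mathbb C$-motivic counterparts. If $y$ generates the first, then $\eta y$ generates the second, $Uy=\alpha_k$, $U(\eta y)=\alpha_{k+1}$, and*
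$$y\in M^{\mathbb R}(h^k),\qquad \eta y\in M^{\mathbb R}(h^{k+1}).$$
*The equivariant realizations of $y$ and $\eta y$ lie in $M^{C_2}(h^k)$ and $M^{C_2}(h^{k+1})$ respectively.*

Over $\mathbb R$ or $\mathbb C$, call $\beta\in\pi_{2n(k)+k,\,n(k)+k}S$ a *$w$-class of index $k$* if $\eta\beta=0$ and $\beta$ is detected by $\hat a_k$.

**Theorem 2.** *Let $k\ge1$.*

*(a) There is a $w$-class of index $k$ over $\mathbb R$. Every $w$-class over $\mathbb C$, in particular Andrews' element, is the base change of a $w$-class over $\mathbb R$.*

*(b) Every $w$-class $\beta$ of index $k$ over $\mathbb R$ satisfies $\Phi\beta=\alpha_k$ and $\beta\in M^{\mathbb R}(\eta^k)$. Its equivariant realization lies in $M^{C_2}(\eta^k)$.*

Quigley's classes $v_1^{4i}\tau\eta^2$ and $v_1^{4i}\tau\eta^3$ are by definition nonzero elements of the two groups in Theorem 1. So Theorem 1 contains his Theorems A and C. His $w_1$-periodic classes are projected from the cofibre $C\eta$ and detected by $\hat a_k$, so they are $w$-classes. So Theorem 2 contains his Theorems B and D.

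The new contribution is the proof. It needs none of the calculations listed above, no induction on $k$, and no equivariant Lin theorem. It also shows that the choice of representatives does not matter.

Several ideas are borrowed. Transporting Adams' vanishing line through the doubled Steenrod algebra is the method of Andrews and Miller [AM], following Novikov. For the sphere over $\mathbb C$, Lemma 4(a) is Isaksen's Chow degree zero theorem [I], and Lemma 5 is an algebraic version of the $\tau$-local range of [GhI]. The exact sequence (4) underlies Hill's $\rho$-Bockstein spectral sequence [H].

## 2. Standard inputs

### Classical facts

Put $Y_m=\Sigma\mathbb RP^\infty_{-m}$. Its bottom cell has dimension $1-m$, and for odd $m$ its cohomology is free over the exterior algebra on $Sq^1$. Note that $n$ and $\phi$ are strictly increasing and that $k\le n(k)\le\phi(k)$.

**(C1)** [A1, Theorem 2.1] If $H^*Y$ is free over the exterior algebra on $Sq^1$ and vanishes below degree $b$, then $\mathrm{Ext}_{cl}^{t,f}(Y)=0$ for $t<b+\phi(f)$.

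**(C2)** [A1], [A2]; see [R, §3.4]. In filtration $k\geq1$ and stems $0<t\le n(k)+1$, the only nonzero classes in $\mathrm{Ext}_{cl}$ of the sphere are $a_k$ and, if $k=4i+2$, the class $P^ih_0h_2$ in stem $n(k)+1$. The class $a_k$ survives, so $F^k\pi_{n(k)}=\{0,\alpha_k\}$ has order two.

**(C3)** [L], [MR, Theorem 2.17] The Lin maps $\iota_m\in\pi_0Y_m$ generate $\lim_m\pi_0Y_m\cong\mathbb Z_2$. The class $2^k\iota_{n(k)+1}$ is nonzero and equals $\alpha_k$ on the bottom cell.

We record two consequences. First,
$$\mathrm{Ext}_{cl}^{0,f}(Y_m)=0\qquad\text{for }1\le m\le n(f).\tag{1}$$
For odd $m$ this is (C1). For even $m$, apply (C2) to the bottom cell and (C1) to $Y_{m-1}$.

By (1), the class $2^k\iota_{n(k)+1}$ has filtration exactly $k$. Writing $\bar\iota$ for the Hurewicz image of $\iota$, we obtain:
$$h_0^k\bar\iota\ \text{ and }\ a_k\text{ on the bottom cell are both nonzero in }\mathrm{Ext}^{0,k}_{cl}(Y_{n(k)+1}).\tag{2}$$

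### Motivic facts

We use the coordinates
$$c=s-w\ \ \text{(the coweight)},\qquad d=2w-s,$$
and write $[c,d]$ for the bidegree $(s,w)=(2c+d,c+d)$. Thus $\eta$ has degree $[0,1]$ and a $w$-class has degree $[n(k),k]$. The cells $A_N$ and $B_N$ have degrees $[1-N,-1]$ and $[1-N,0]$. Cobar and Adams differentials have degree $[-1,1]$.

**(M1)** [V] The dual Steenrod algebra is
$$\Gamma=\mathbb F_2[\tau,\rho][\tau_0,\tau_1,\dots,\xi_1,\xi_2,\dots]/(\tau_r^2+\tau\xi_{r+1}+\rho\tau_{r+1}+\rho\tau_0\xi_{r+1}),$$
with $\eta_R\rho=\rho$, $\eta_R\tau=\tau+\rho\tau_0$, $\xi_0=1$, and
$$\Delta\xi_r=\sum_b\xi_{r-b}^{2^b}\otimes\xi_b,\qquad\Delta\tau_r=\tau_r\otimes1+\sum_b\xi_{r-b}^{2^b}\otimes\tau_b.$$
Over $\mathbb C$ one sets $\rho=0$.

**(M2)** [V], [GR, §10] Up to suspension, $H^{**}X_N$ is free on the classes $v^b$ and $uv^b$ with $b\ge-N$. The classes $v^{-N}$ and $uv^{-N}$ are dual to $A_N$ and $B_N$. The coaction is given multiplicatively by
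$$u\mapsto u+\sum_r\tau_rv^{2^r},\qquad v\mapsto\sum_r\xi_rv^{2^r}.$$

**(M3)** [M]; see [DI2, §1]. We have $\pi_{[c,*]}S=0$ for $c<0$, and $\pi_{[0,*]}S=\mathbb Z_2[\rho,\eta]/(h\rho,h\eta)$. The classes $h_0=[\tau_0]$ and $h_1=[\xi_1]$ detect $h$ and $\eta$.

**(M4)** [HKO] Over $\mathbb R$ and $\mathbb C$, the Adams spectral sequence of a cell spectrum of finite type converges to its 2-complete homotopy groups. Our $E_2$-terms are finite in each tridegree, so $E_\infty$ is the associated graded of a complete Hausdorff filtration.

**(M5)** [DI2, Theorem 4.1] The part of $\mathrm{Ext}(S)[\rho^{-1}]$ in degree $[c,d]$ and filtration $f$ is isomorphic to $\mathrm{Ext}_{cl}^{c,f}$.

### Realizations

We have $Uh=2$, $U\eta=\eta$, $\Phi\rho=\pm1$ and $\Phi\eta=\pm2$. The functor $U$ factors through base change. It induces the map of Adams spectral sequences given by $\rho\mapsto0$, $\tau\mapsto1$, and inverting $\tau$ turns $\mathbb C$-motivic Ext into $\mathrm{Ext}_{cl}[\tau^{\pm1}]$ [DI1].

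The functor $\Phi$ does not lower Adams filtration. Indeed, each map in an Adams tower is null after smashing with the motivic Eilenberg–Mac Lane spectrum $H$. By [HO, Theorem 4.17], $\Phi H=\Phi^{C_2}H\underline{\mathbb F}_2$, which is a nonzero $H\mathbb F_2$-module. So the real realization of each such map is zero in mod 2 homology.

The scheme $(\mathbb A^r\setminus0)/\mu_2$ is the complement of the zero section in $\mathcal O(-2)\to\mathbb P^{r-1}$. Its complex points are homotopy equivalent to $\mathbb RP^{2r-1}$, where $\gamma$ becomes twice the tautological real line bundle. Its real points are $\mathbb RP^{r-1}\times\mathbb R^\times$, where $\gamma$ becomes the tautological bundle. Hence, as towers,
$$UX_N=Y_{2N},\qquad\Phi X_N=Y_N\vee Y_N.$$

Let $U'$ be $U$ followed by $Y_{2N}\to Y_{2N-1}$. Let $\Phi'$ be $\Phi$ followed by projection to the summand $Y_N$ that does not contain the base point of $B\mu_2$. Up to sign,
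$$U'j_N(x,y)=Uy,\qquad\Phi'j_N(x,y)=\Phi y,\qquad\text{each on the bottom cell.}\tag{3}$$
The same formulas hold for equivariant classes $x,y$.

By (C3), the families $Ue_N$ and $\Phi'e_N$ are $\mathbb Z_2$-multiples of $\iota_{2N}$ and $\iota_N$. Both multipliers are odd, as one sees in $\pi_0Y_1=\mathbb Z/2$ by applying (3) to $e_1$.

This gives the criterion that we use for all four theorems.

**Criterion.** *Suppose $\alpha e_N=j_N(x,y)$. If $U'(\alpha e_N)\ne0$ or $\Phi'(\alpha e_N)\ne0$, then $y\in M^{\mathbb R}(\alpha)$. If $y=0$ and $U(\alpha e_N)\ne0$, then $x\in M^{\mathbb R}(\alpha)$. The same conclusions hold for the equivariant realizations.*

Indeed, the identity gives $\alpha e_{N-1}=0$, and each nonvanishing hypothesis gives $\alpha e_N\ne0$. In the first case (3) excludes solutions of the form $(x',0)$. All of this remains true after equivariant realization, through which $U$ and $\Phi$ factor.

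## 3. A filtration of the cobar complex

In this section $X$ is $S$, $C\eta$ or $X_N$, and $X^{cl}$ is the classical spectrum $S$, $S/2$ or $Y_N$ respectively. Everything also holds over $\mathbb C$, with $\rho$ omitted.

The Hopf algebra $D=\Gamma/(\tau,\rho,\tau_0,\tau_1,\dots)=\mathbb F_2[\xi_1,\xi_2,\dots]$ is the classical dual Steenrod algebra with degrees doubled. Consider the $D$-comodule $\bar X=H_{**}X/(\tau,\rho)$. For $S$ and $C\eta$ it is the double of $H_*X^{cl}$. For $X_N$ it is, by (M2), the sum of two copies of the double of $H_*Y_N$. One copy lies on the $B$-cells. The other lies on the $A$-cells and has $d$ lowered by one.

**Lemma 3.** *There is a natural spectral sequence, a module over the one for $S$,*
$$\mathcal E(X)=\mathrm{Ext}_D(\bar X)[\tau,\rho,q_0,q_1,\dots]\ \Longrightarrow\ \mathrm{Ext}(X),$$
*in which $q_0$ corresponds to $h_0$. The filtration is finite in each tridegree. The degrees are as follows, apart from the shift on the $A$-cells.*

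| class | $c$ | $d$ | Adams filtration |
|---|---|---|---|
| double $\hat a$ of $a\in\mathrm{Ext}_{cl}^{t,f}(X^{cl})$ | $t$ | $f$ | $f$ |
| $\tau$ | $1$ | $-2$ | $0$ |
| $\rho$ | $0$ | $-1$ | $0$ |
| $q_r$ | $2^r-1$ | $0$ | $1$ |

*Proof.* Give the cells and the $\xi_r$ valuation $0$, give $\tau_r$ valuation $2^{-r}$, and give $\tau$ and $\rho$ valuation $3$. Extend additively to the monomial basis, in which each $\tau_r$ occurs at most once, and filter the cobar complex decreasingly. The complex is finite-dimensional in each tridegree, so only finitely many valuations occur there.

By (M1), the product and the structure maps preserve this filtration. In the associated graded, $\tau_r^2=0$, each $\tau_r$ is primitive, and $\eta_R\tau=\tau$. Thus
$$\mathrm{gr}\,\Gamma=\mathbb F_2[\tau,\rho]\otimes D\otimes\Lambda(\tau_0,\tau_1,\dots),$$
and only $D$ coacts nontrivially on $\mathrm{gr}\,H_{**}X$. The Künneth theorem gives $\mathcal E(X)$, with $q_r=[\tau_r]$. ∎

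Say that $z\in\pi_{**}X$ *represents* $\zeta\in\mathcal E(X)$ if $\zeta$ is the leading term of a cobar cocycle that is a permanent Adams cycle corresponding to $z$. We allow the class to be hit in either spectral sequence.

**Lemma 4.**

*(a) In degree $[c,d]$, $\mathrm{Ext}(X)$ vanishes in filtration less than $d$, and equals $\mathrm{Ext}_{cl}^{c,d}(X^{cl})$ in filtration $d$. Hence every $z\in\pi_{[c,d]}X$ has a well-defined image in this group, its* symbol. *The symbol is natural and is unchanged by base change.*

*(b) Only the groups $\mathrm{Ext}_{cl}^{t,f}(X^{cl})$ with $t\le c$ and $f\ge d$ contribute to $\mathcal E(X)$ in degree $[c,d]$.*

*(c) Suppose that in degree $[c,d]$, $\mathcal E(X)$ is spanned over $\mathbb F_2[q_0]$ by classes represented by $z_1,\dots,z_r$. Then $z_1,\dots,z_r$ generate $\pi_{[c,d]}X$ over $\pi_{0,0}S$.*

*Proof.* (a) The cobar differential preserves $f-d$. This degree is zero on the $\xi_r$ and on the cells with $d=0$. It is positive on $\tau$, $\rho$, the $\tau_r$ and the $A$-cells. So the part with $f=d$ is the doubled classical cobar complex. An Adams differential hitting this part would have a source with $f<d$, so there is none.

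(b) Every polynomial generator in Lemma 3 has $c\ge0$ and $d\le0$.

(c) The Ext classes corresponding to the elements $h^bz_l$ span Ext in this degree, and hence span $E_\infty$. Approximate a given element one filtration at a time. The coefficients are power series in $h$, which converge by (M4). ∎

Finally, reducing the cobar complex modulo $\rho$ gives a long exact sequence of $\mathrm{Ext}(S)$-modules
$$\cdots\to\mathrm{Ext}_{\mathbb C}^{s,f-1,w-1}(X)\xrightarrow{\partial}\mathrm{Ext}^{s,f,w}(X)\xrightarrow{\rho}\mathrm{Ext}^{s-1,f,w-1}(X)\xrightarrow{p}\mathrm{Ext}_{\mathbb C}^{s-1,f,w-1}(X)\to\cdots\tag{4}$$
Here $p$ is base change and $\partial$ has degree $[-1,2]$. The formula for $\eta_R\tau$ gives
$$\partial\tau=h_0,\qquad\rho h_0=0,\qquad p\,\partial(\tau^b)=b\,\tau^{b-1}h_0.\tag{5}$$

## 4. Powers of $\eta$: proof of Theorem 2

Fix $k\ge1$, and put $n=n(k)$ and $N=n+1$.

### Part (a)

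We have $n<\phi(k+1)$. By (C1) and Lemma 4(b), $\mathrm{Ext}(C\eta)$ therefore vanishes in degree $[n,d]$ for every $d>k$.

Consequently, in degree $[n+1,k]$ every class of $\mathrm{Ext}(C\eta)$ is a permanent cycle, and $p$ is onto by (4). Approximating one filtration at a time, we see that base change is onto on $\pi_{[n+1,k]}C\eta$.

The image of this group under projection to the top cell is the kernel of $\eta$ on $\pi_{[n,k]}S$. So every class in this kernel over $\mathbb C$ lifts to a class in the kernel over $\mathbb R$, and the lift has the same symbol. Thus $w$-classes lift.

For existence, note that $h_0a_k=0$ by (C2). Hence $a_k$ lifts to $\mathrm{Ext}_{cl}^{n+1,k}(S/2)$. The double of this lift is a permanent cycle, as just shown. Projecting a corresponding homotopy class to the top cell gives a $w$-class. ∎

### Part (b)

Let $\beta$ be a $w$-class of index $k$. We will prove that
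$$\eta^ke_N=j_N(0,\beta).\tag{6}$$
Let $m$ be the odd member of $\{N,N+1\}$. Thus $m=N$ exactly when $k\equiv2\pmod4$.

**Step 1. The class $j_N(0,\beta)$ lifts to some $z\in\pi_{[0,k]}X_m$, and $z$ has nonzero symbol.**

If $m=N+1$, the obstruction to lifting is the product of $\beta$ with the composite
$$B_N\to X_N\to\Sigma^{1,0}(A_{N+1}\vee B_{N+1}).$$
The components of this composite lie in $\pi_{2,2}S$ and $\pi_{1,1}S$. By (M3) they are multiples of $\eta$, so they kill $\beta$.

The symbol of $z$ maps to $a_k$ on the bottom cell of $Y_N$, which is nonzero by (2).

**Step 2. The image of $\pi_{[0,k]}X_m\to\pi_{[0,k]}X_N$ is generated over $\pi_{0,0}S$ by $j_N(0,\beta)$.**

By Lemma 4(b), we need the groups $\mathrm{Ext}^{t,f}_{cl}(Y_m)$ with $t\le0$ and $f\ge k$. The corresponding groups for $Y_{m-2}$ vanish by (C1), since $m-3<\phi(k)$. So all these classes come from the bottom Moore spectrum $\Sigma^{1-m}S/2\subset Y_m$.

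By (C2), $\mathrm{Ext}_{cl}^{m-1,k}\oplus\mathrm{Ext}_{cl}^{m-2,k}$ is one-dimensional. Hence the group at $(t,f)=(0,k)$ is spanned by the symbol of $z$.

If $k\not\equiv1\pmod4$, then $m-1=\phi(k)$, so all the other groups vanish by (C1). By Lemma 4(c), $z$ generates $\pi_{[0,k]}X_m$, as required.

Now let $k\equiv1\pmod4$. Then $m=N+1$ and $m-1=\phi(k)+1=\phi(k+1)$. By (C1) and (C2), the other groups are spanned by $a_k$ and $a_{k+1}$ on the bottom cell. In degree $[0,k]$, $\mathcal E(X_m)$ is therefore spanned over $\mathbb F_2[q_0]$ by the symbol of $z$ together with
$$\hat a_{k+1}[A_m],\qquad\rho\,\hat a_{k+1}[B_m],\qquad q_1\hat a_k[B_m],$$
where the brackets indicate the cell.

The first two classes are represented by $j_m(\beta',0)$ and $j_m(0,\rho\beta')$, where $\beta'$ is a $w$-class of index $k+1$. Both elements map to zero in $X_N$.

For the third, note that $\mathcal E(X_m)$ vanishes in degree $[1-m,1]$, by (C1) and Lemma 4(b). So $q_1[B_m]$ supports no differential in either spectral sequence, and is represented by some $\theta\in\pi_{[1-N,0]}X_m$. Then $\beta\theta$ represents the third class.

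The cells of $X_{N-1}$ have coweight greater than $1-N$. Hence the image of $\theta$ in $X_N$ is $j_N(\theta_1,\theta_0)$ for some $\theta_1\in\pi_{1,1}S$ and $\theta_0\in\pi_{0,0}S$. Since $\theta_1$ is a multiple of $\eta$, the element $\beta\theta$ maps to $\theta_0\,j_N(0,\beta)$. Lemma 4(c) completes the step.

**Step 3. Conclusion.**

Since $\eta\beta=0$, the ring $\pi_{0,0}S$ acts on $\beta$ through $\pi_{0,0}S/(\rho\eta)=\mathbb Z_2$. Applying Step 2 to $\eta^ke_m$ gives
$$\eta^ke_N=\lambda\,j_N(0,\beta)\qquad\text{for some }\lambda\in\mathbb Z_2.$$

Apply $\Phi'$. The left side becomes an odd multiple of $2^k\iota_N$, which is nonzero by (C3). By (3), $\lambda\,\Phi\beta\ne0$. But $\Phi\beta$ lies in $F^k\pi_n=\{0,\alpha_k\}$. So $\Phi\beta=\alpha_k$ and $\lambda$ is odd.

The class $\eta^ke_N$ is killed by $\eta$ because $\beta$ is, and by $h$ because $h\eta=0$. It is therefore killed by $2=h-\rho\eta$. Multiplying by $\lambda^{-1}$ now gives (6), and the Criterion finishes the proof. ∎

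## 5. Powers of $h$: proof of Theorem 1

Fix $k=4i+2$. Then
$$n(k-1)=8i+1,\qquad n(k)=8i+2=2k-2,\qquad n(k+1)=8i+3.$$

**Lemma 5.** *For $X=S$ or $X_N$, the map $U\colon\mathrm{Ext}_{\mathbb C}^{s,f,w}(X)\to\mathrm{Ext}_{cl}^{s,f}(UX)$ is injective if $d=2w-s\le1$.*

*Proof.* Filter the $\mathbb C$-motivic cobar complex modulo $\tau$ as in Lemma 3. The initial term is $\mathrm{Ext}_D(\bar X)[q_0,q_1,\dots]$, so the cohomology is concentrated in $d\ge-1$.

The kernel of $\tau$ on $\mathrm{Ext}_{\mathbb C}^{s,f,w}(X)$ is the image of this cohomology in tridegree $(s+1,f-1,w-1)$. There the $d$-coordinate is $d-3<-1$, so the kernel is zero. Since $\tau$ lowers $d$, every power of $\tau$ is injective on the given group. Now invert $\tau$. ∎

The next lemma is the lower bound for the Mahowald invariant.

**Lemma 6.** *$\mathrm{Ext}^{0,f,0}(X_{k-1})=0$ for $f\ge k$.*

*Proof.* We show that $h_0$ is both zero and injective on this group.

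We have $UX_{k-1}=Y_{n(k)}$, so the corresponding $\mathbb C$-motivic group vanishes by (1) and Lemma 5. By (4), every class is divisible by $\rho$. By (5), every class is then killed by $h_0$.

The kernel of $h_0$ is the image of the cohomology, in tridegree $(1,f,0)$, of the mapping cone of $h_0$ on the cobar complex. This cone has a spectral sequence starting from $\mathcal E(X_{k-1})/q_0$.

Since $k-1$ is odd and $\phi(f)\ge f$, (C1) shows that every nonzero class of $\mathrm{Ext}_D(\bar X_{k-1})$ satisfies $f\le c+k-2$. The generators $\tau,\rho,q_1,q_2,\dots$ satisfy $f\le c$. So in coweight $1$ the cone has no cohomology with $f\ge k$, and $h_0$ is injective. ∎

To identify the invariant, we multiply a class by $\rho$ until just before it vanishes. This moves it to a smaller stem, where Adams' vanishing line applies.

**Lemma 7.** *Let $s>0$, $f\ge2$ and $2w-s\le2$. Let $z\in\mathrm{Ext}^{s,f,w}(S)$ satisfy $\rho^rz\ne0$ and $\rho^{r+1}z=0$, where $r\geq0$. Then $\rho^rz=\partial g$ for a class $g$ with $0\ne Ug\in\mathrm{Ext}_{cl}^{s-r,f-1}$, and*
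$$s-r\ge n(f-1).$$

*Proof.* The class $g$ exists by (4). Its $d$-coordinate is $2w-s-r-2\le0$, so $Ug\ne0$ by Lemma 5. By (C2), it remains only to exclude $s-r=0$.

In that case $g=\tau^bh_0^{f-1}$ for some $b\ge0$, again by Lemma 5. We use (5). If $b$ is even, then $g=p\,\partial(\tau^{b+1}h_0^{f-2})$, so $\partial g=0$. If $b$ is odd, then $p\,\partial g=\tau^{b-1}h_0^f\ne0$, whereas $p(\rho^rz)=0$ because $r=s>0$. Both cases are contradictions. ∎

We now prove Theorem 1. Put
$$\mathcal A^f=\mathrm{Ext}^{8i+3,f,4i+2}(S),\qquad\mathcal B^f=\mathrm{Ext}^{8i+2,f,4i+1}(S).$$
These are the groups $\mathrm{Ext}^{0,f,0}$ of the cells $A_k$ and $B_k$. By Lemma 6,
$$j_k\colon\mathcal A^f\oplus\mathcal B^f\to\mathrm{Ext}^{0,f,0}(X_k)\quad\text{is onto for }f\ge k.\tag{7}$$

**Step 1. A relation supplied by the tower.**

Use (7) to write $h_0^k\bar e_k=j_k(\bar x,\bar y)$, where $\bar e_k$ is the Hurewicz image of $e_k$. Mapping to $Y_{2k-1}=Y_{n(k)+1}$ and using (2), we find $U\bar y\ne0$. So $U\bar y=a_k$.

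The class $h_0^k\bar e_k$ lifts to $X_{k+1}$, so it is killed by the connecting homomorphism to $\mathrm{Ext}(A_{k+1}\vee B_{k+1})$. Since $k$ is even, (M2) gives
$$uv^{-k-1}\mapsto uv^{-k-1}+\tau_0\,v^{-k}+\xi_1\,uv^{-k}+(\text{terms on higher cells}).$$
The $B_{k+1}$-component of the connecting homomorphism therefore sends $j_k(\bar x,\bar y)$ to $h_0\bar x+h_1\bar y$. This sum is thus zero, and
$$\rho h_1\bar y=\rho h_0\bar x=0.\tag{8}$$

**Step 2. The two groups in Theorem 1 have order at most two.**

For $f\ge k$ we have $0<4i+1<n(f)$. By (M5) and (C2), every class of $\mathcal B^f$ is then killed by a power of $\rho$. So Lemma 7 applies to each nonzero class, with $s=8i+2$. We bound the $\mathbb C$-motivic groups containing the classes $g$ by Lemma 5 and (C2).

* For $f=k$, Lemma 7 gives $r\le1$. Also $r\ne0$, because $\mathrm{Ext}_{cl}^{8i+2,k-1}=0$. So $\rho$ embeds $\mathcal B^k$ in $\partial\,\mathrm{Ext}_{\mathbb C}^{8i+1,k-1,4i-1}$, which has order at most two. Hence $\mathcal B^k=\{0,\bar y\}$, and $\rho\bar y=\partial g_0$ for a class $g_0$ with $Ug_0=a_{k-1}$.
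* For $f=k+1$, Lemma 7 gives $r=0$. The group $\mathrm{Ext}_{\mathbb C}^{8i+2,k,4i}$ is spanned by $h_1g_0$, and $\partial(h_1g_0)=\rho h_1\bar y=0$ by (8). Hence $\mathcal B^{k+1}=0$.
* For $f\ge k+2$, we have $n(f-1)>8i+2$. Hence $\mathcal B^f=0$.

For $f>k$ it follows that $\rho\mathcal A^f\subset\mathcal B^f=0$. By (4),
$$\mathcal A^f=\partial\,\mathrm{Ext}_{\mathbb C}^{8i+3,f-1,4i+1}.$$
The $\mathbb C$-motivic group here has order at most two for $f=k+1$, and vanishes for $f>k+2$. For $f=k+2$ it is spanned by $\tau\,p(h_1\bar y)$, whose boundary is $h_0h_1\bar y=0$.

Thus $\mathcal A^{k+1}$ has order at most two, and $\mathcal A^f=0$ for $f>k+1$. Together with the calculation of $\mathcal B^f$, this proves the claim over $\mathbb R$. Over $\mathbb C$ the same bounds follow directly from Lemma 5 and (C2).

**Step 3. All classes of $\mathcal A^f$ and $\mathcal B^f$ with $f\ge k$ are permanent cycles.**

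The target of a differential has coweight $4i$, stem $s\in\{8i+1,8i+2\}$, and filtration $f'\ge k+2$. Since $s<n(f'-1)$, Lemma 7 shows that no nonzero class in the target $E_2$-group is killed by a power of $\rho$. By (M5), that group embeds in $\mathrm{Ext}_{cl}^{4i,f'}$.

If $i>0$, the latter group is zero. If $i=0$, it has order two. In that case $\rho^{f'-s}\eta^{f'}$ has filtration exactly $f'$, because its real realization is $\pm2^{f'}$. So the one nonzero class in the target group is not hit.

**Step 4. Conclusion.**

By (7), Step 3 and (M4), every element of $F^k\pi_{0,0}X_k$ is the image under $j_k$ of an element of filtration at least $k$. In particular,
$$h^ke_k=j_k(x,y),\qquad x\in F^k\pi_{8i+3,4i+2}S,\quad y\in F^k\pi_{8i+2,4i+1}S.\tag{9}$$

The class $U'(h^ke_k)$ is an odd multiple of $2^k\iota_{n(k)+1}$, so it is nonzero by (C3). By (3) and (C2), $Uy=\alpha_k$. Since $h_1a_k=a_{k+1}$, we also get $U(\eta y)=\alpha_{k+1}$. By Step 2, $y$ and $\eta y$ generate the two groups in Theorem 1, and their base changes generate the $\mathbb C$-motivic groups.

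We have $hy=0$, because $\mathcal B^f=0$ for $f>k$. Multiplying (9) by $h$ gives
$$h^{k+1}e_k=j_k(hx,0).\tag{10}$$
The class $U(h^{k+1}e_k)$ is an odd multiple of $2^{k+1}\iota_{n(k+1)+1}$, so it is nonzero. Hence $hx$ is the nonzero element of $F^{k+1}\pi_{8i+3,4i+2}S$, that is, $hx=\eta y$.

The Criterion, applied to (9) and (10), finishes the proof. ∎
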